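\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^N}
\newcommand{\RR}{\mathbb{R}^N}
\newcommand{\dV}{\,dV_{\mathbb{H}}}
\newcommand{\gH}{\nabla_{\mathbb{H}}}

\begin{document}
\title[A short proof of the doubly sharp Poincar\'e--Sobolev inequality]{A short proof of the doubly sharp Poincar\'e--Sobolev inequality on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do, Ganguly, Lam and Lu recently showed that, for $N\geq3$ and $\min\{3,\frac{1+\sqrt{4N-3}}{2}\}\leq p<N$, the Sobolev inequality on $\mathbb{H}^N$ keeps its sharp Euclidean constant when the full spectral gap $\left(\frac{N-1}{p}\right)^p$ is subtracted. We prove their theorem, including sharpness and nonattainment, by one short argument for the whole range. In the variable $t=\sinh\rho$, the hyperbolic Dirichlet integral of a radial function is the Euclidean one plus an excess. Young's inequality and one integration by parts show that this excess dominates the Poincar\'e term. The argument also gives an explicit remainder, and it contains the inequality of Benguria, Frank and Loss.
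\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the sharp Poincar\'e--Sobolev inequality of Do, Ganguly, Lam and Lu \cite[Theorem 1.1]{DGLL}.

We realize $\HH$, $N\geq3$, as the unit ball of $\RR$ with the metric $4(1-|x|^2)^{-2}dx\otimes dx$, and $\rho$ stands for the geodesic distance to the origin. Polar coordinates give $dV_{\mathbb{H}}=\sinh^{N-1}\rho\,d\rho\,d\sigma$, and $|\gH u|=|u'(\rho)|$ for radial $u$. Completing $C_c^\infty(\HH)$ in the norm $\|\gH u\|_{L^p}$ gives the space $D^{1,p}(\HH)$. Throughout, $1<p<N$ and
\[
\beta=\frac{N-1}{p},\qquad p^*=\frac{Np}{N-p}.
\]

\subsection{Poincar\'e--Sobolev inequalities and the $AB$ program.}
Aubin \cite{Aub76} and Talenti \cite{T76} computed the largest constant $S(N,p)$ for which
\begin{equation}\label{eq:sobolev}
\int_{\RR}|\nabla w|^p\,dx\geq S(N,p)^p\left(\int_{\RR}|w|^{p^*}dx\right)^{p/p^*}
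\end{equation}
holds for all $w\in C_c^\infty(\RR)$, or equivalently for all compactly supported Lipschitz functions $w$. On $\HH$ the $p$-Laplacian has the spectral gap $\beta^p$. A natural question in the $AB$ program \cite{DH02} is whether these two constants can appear together, that is, whether
\begin{equation}\label{eq:PS}
\int_{\HH}|\gH u|^p\dV-\beta^p\int_{\HH}|u|^p\dV\geq S(N,p)^p\left(\int_{\HH}|u|^{p^*}\dV\right)^{p/p^*}.
\end{equation}

When $p=2$, the answer is negative for $N\geq4$ by Hebey \cite{Heb99}, and positive for $N=3$ by Benguria, Frank and Loss \cite{BFL08}. Other proofs of the latter result are due to Mancini and Sandeep \cite{MS08} and to Lu and Yang \cite{LY19}. Nguyen \cite{H18} established \eqref{eq:PS} for $N\geq4$ and $\frac{2N}{N-1}\leq p<N$, and Sarkar \cite{Sar26} has lowered this threshold by a nonexplicit amount through a blow-up analysis. The cases $N=3$, $2<p<3$ and $N=4$, $\frac{1+\sqrt{13}}2\leq p<\frac83$ were first settled in \cite{DGLL}.

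\subsection{Main results.}
The theorem that we reprove is the following.

\begin{theorem}[{\cite[Theorem 1.1]{DGLL}}]\label{thm:PS}
Suppose that $N\geq3$ and
\begin{equation}\label{eq:range}
\min\left\{3,\frac{1+\sqrt{4N-3}}{2}\right\}\leq p<N .
\end{equation}
Then every $u\in D^{1,p}(\HH)$ satisfies \eqref{eq:PS}, with strict inequality unless $u=0$. Neither $\beta^p$ nor $S(N,p)^p$ can be replaced by a larger number.
\end{theorem}

\begin{remark}
The lower bound in \eqref{eq:range} equals $2$ for $N=3$ and $\frac{1+\sqrt{13}}{2}$ for $N=4$. Thus \eqref{eq:range} is exactly the union of the three cases listed in \cite[Theorem 1.1]{DGLL}.
\end{remark}

The same proof yields a remainder in the whole range.

\begin{theorem}\label{thm:rem}
Suppose that $N\geq3$ and that \eqref{eq:range} holds. Then, for every $u\in D^{1,p}(\HH)$, the term
\[
\beta^p\int_{\HH}\left(\coth^{\min\{p-2,1\}}\rho-1\right)|u|^p\dV
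\]
can be added to the right side of \eqref{eq:PS}.
\end{theorem}

\begin{remark}
For $p\geq3$ this is \cite[Theorem 1.3]{DGLL}. For $p<3$ our term is one of the two nonnegative parts of the remainder in \cite[Theorem 1.2]{DGLL}. That finer remainder and the other results of \cite{DGLL} are not reproved here.
\end{remark}

\subsection{Ideas of the proofs.}
The arguments closest to ours all begin with a reduction to radial functions.

\emph{The proof of Nguyen \cite{H18}.} A volume-preserving change of the radial variable splits the Dirichlet integral into a Euclidean part and an excess. The weight in the excess is bounded below by a power, and the classical Hardy inequality then produces the Poincar\'e term. For $N\geq3$, this pointwise bound requires $p\geq\frac{2N}{N-1}$.

\emph{The proof of Do, Ganguly, Lam and Lu \cite{DGLL}.} It consists of two different arguments. For $p\geq3$, the splitting is done in the variable $t=\sinh\rho$, as Liang, Lu, Wang and Yang \cite{LLWY} had done for $p=N=3$. The classical Hardy inequality applies because
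\begin{equation}\label{eq:power}
(1+t^2)^{\frac{p-1}{2}}-1\geq t^{p-1}.
\end{equation}
For $p<3$, where the new cases of the theorem lie, \eqref{eq:power} is false. There the authors multiply $u$ by $(\sinh\rho/\rho)^\beta$, prove a tangent line inequality for the nonconvex function $\eta\mapsto(\xi-\eta)^p-|\eta|^p$, and analyze the resulting potential $R_N$ with the help of Lazarevi\'c's inequality.

\emph{Our method.} We take the splitting and the variable $t=\sinh\rho$ from these works. The new point is that \eqref{eq:power} is unnecessary: for $p<3$ in the range \eqref{eq:range}, the excess satisfies the required Hardy inequality with its own weight. For example, if $N=3$, $p=2$ and $u(\rho)=v(\sinh\rho)$ is Lipschitz with compact support, then
\[
\int_0^\infty\left(|u'|^2-u^2\right)\sinh^2\rho\,d\rho
=\int_0^\infty|v'|^2t^2\,dt+\int_0^\infty\left(\sqrt{1+t^2}-1\right)(tv'+v)^2\,dt,
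\]
as one sees by expanding the square and integrating the cross term by parts. For general $p$ the square is replaced by Young's inequality. This is a standard way to prove Hardy inequalities, see for instance \cite{Mit00}, and the underlying ground state $t^{-\beta}$ is also used in \cite{DGLL}. As a result, the change of function, the tangent line lemma, the potential $R_N$ and Lazarevi\'c's inequality all drop out. Besides calculus and measure theory, the proof of Theorem \ref{thm:PS} uses only \eqref{eq:sobolev} and the P\'olya--Szeg\H{o} principle.

\medskip
The rest of the note has two parts.
\begin{itemize}
\item[Section 2:] The Hardy inequality for the excess, and the key inequality for radial functions.
\item[Section 3:] The passage to all functions, nonattainment and sharpness.
\end{itemize}

\section{The change of variable and the key inequality}\label{sec:key}

From now on we assume $N\geq3$ and \eqref{eq:range}, and we put
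\[
a=\min\{p-1,2\},\qquad c=c(t)=\sqrt{1+t^2}.
\]
Condition \eqref{eq:range} implies $p\geq2$. If $p<3$, it also implies $p(p-1)\geq N-1$, that is, $p-1\geq\beta$. Hence
\begin{equation}\label{eq:a}
a\geq1,\qquad\text{and}\qquad a=2\ \text{ or }\ \beta\leq a<2 .
\end{equation}

\subsection{A one-dimensional Hardy inequality.}

\begin{lemma}\label{lem:hardy}
If $v\geq0$ is Lipschitz on $[0,\infty)$ and vanishes for large $t$, then
\[
\int_0^\infty|v'|^p\left(c^{p-1}-1\right)t^{N-1}dt\geq\beta^p\int_0^\infty v^p\left(\frac ct\right)^{a-1}\frac{t^{N-1}}{c}\,dt .
\]
\end{lemma}

\begin{proof}
Let $h(t)=(c^a-1)/t^a>0$. Since $a\leq p-1$ and $c\geq\max\{1,t\}$,
\begin{equation}\label{eq:h1}
t^{p-1}h\leq c^{p-1-a}(c^a-1)\leq c^{p-1}-1 .
\end{equation}
From $tc'=c-c^{-1}$ we find $th'=a(1-c^{a-2})/t^a$. By \eqref{eq:a}, this is at least $\beta(1-c^{a-2})/t^a$. Therefore
\begin{equation}\label{eq:h2}
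\beta h+th'\geq\beta\,\frac{c^a-c^{a-2}}{t^a}=\beta\left(\frac ct\right)^{a-2}.
\end{equation}
Young's inequality $X^p\geq pXY^{p-1}-(p-1)Y^p$, with $X=t|v'|$ and $Y=\beta v$, gives
\[
t^p|v'|^p\geq-\beta^{p-1}t\,(v^p)'-(p-1)\beta^pv^p\qquad\text{a.e.}
\]
Multiply by $ht^{N-2}$ and integrate by parts. The functions $h$ and $th'$ are $O(t^{2-a})$ as $t\to0$, hence bounded near $0$, so all integrals converge and no boundary term appears. As $N-1=p\beta$, we obtain
\begin{align*}
\int_0^\infty|v'|^p\left(t^{p-1}h\right)t^{N-1}dt
&\geq\beta^{p-1}\int_0^\infty v^p\left[\left(ht^{N-1}\right)'-(p-1)\beta ht^{N-2}\right]dt\\
&=\beta^{p-1}\int_0^\infty v^p\left(\beta h+th'\right)t^{N-2}dt .
\end{align*}
The lemma follows by using \eqref{eq:h1} on the left and \eqref{eq:h2} on the right.
\end{proof}

\subsection{The key inequality.}

\begin{proposition}\label{prop:key}
Every compactly supported radial Lipschitz function $u\geq0$ on $\HH$ satisfies
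\[
\int_{\HH}|\gH u|^p\dV\geq S(N,p)^p\left(\int_{\HH}u^{p^*}\cosh\rho\dV\right)^{p/p^*}+\beta^p\int_{\HH}u^p\coth^{a-1}\rho\dV .
\]
\end{proposition}

\begin{proof}
Write $u(\rho)=v(t)$ with $t=\sinh\rho$, and let $w(x)=v(|x|)$ for $x\in\RR$. Then
\[
c=\cosh\rho,\qquad \frac ct=\coth\rho,\qquad u'(\rho)=c\,v'(t),\qquad dV_{\mathbb{H}}=\frac{t^{N-1}}{c}\,dt\,d\sigma .
\]
Consequently $\int_{\RR}w^{p^*}dx=\int_{\HH}u^{p^*}\cosh\rho\dV$, and
\[
\int_{\HH}|\gH u|^p\dV=\int_{\RR}|\nabla w|^p\,dx+|\mathbb{S}^{N-1}|\int_0^\infty|v'|^p\left(c^{p-1}-1\right)t^{N-1}dt .
\]
Apply \eqref{eq:sobolev} to the first term on the right and Lemma \ref{lem:hardy} to the second.
\end{proof}

\section{The doubly sharp inequality -- Proofs of Theorems \ref{thm:PS} and \ref{thm:rem}}\label{sec:proof}

Let $B_r$ be the geodesic ball of radius $r$ about the origin. The symmetric decreasing rearrangement of $u\in L^p(\HH)$ is
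\[
u^\sharp(x)=\inf\left\{s>0:\ V_{\mathbb{H}}(\{|u|>s\})\leq V_{\mathbb{H}}(B_{\rho(x)})\right\}.
\]
It is equimeasurable with $|u|$, so the two functions have the same $L^q$ norms. The P\'olya--Szeg\H{o} principle on $\HH$ \cite{Bae94} states that, for $u\in C_c^\infty(\HH)$, the function $u^\sharp$ is Lipschitz with compact support and $\|\gH u^\sharp\|_{L^p}\leq\|\gH u\|_{L^p}$.

\begin{proof}[Proof of Theorem \ref{thm:PS}]
\emph{All functions.} For $u\in C_c^\infty(\HH)$, Proposition \ref{prop:key} applied to $u^\sharp$ gives
\begin{equation}\label{eq:all}
\begin{aligned}
\int_{\HH}|\gH u|^p\dV\geq{}& S(N,p)^p\left(\int_{\HH}(u^\sharp)^{p^*}\cosh\rho\dV\right)^{p/p^*}\\
&+\beta^p\int_{\HH}(u^\sharp)^p\coth^{a-1}\rho\dV .
\end{aligned}
\end{equation}
Since $a\geq1$, we have $\coth^{a-1}\rho\geq1$. In particular, $D^{1,p}(\HH)$ embeds in $L^p(\HH)$.

Given $u\in D^{1,p}(\HH)$, we can therefore choose $u_n\in C_c^\infty(\HH)$ converging to $u$ in norm and almost everywhere. For each $s>0$, Fatou's lemma gives $V_{\mathbb{H}}(\{|u|>s\})\leq\liminf_nV_{\mathbb{H}}(\{|u_n|>s\})$, whence $u^\sharp\leq\liminf_nu_n^\sharp$. A second use of Fatou's lemma extends \eqref{eq:all} to $u$.

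Replacing both weights in \eqref{eq:all} by $1$ proves \eqref{eq:PS}. If $u\neq0$, the resulting inequality is strict, because the integrals in \eqref{eq:all} are finite and $\cosh\rho>1$ away from the origin.

\smallskip
\emph{Sharpness of $\beta^p$.} For $\alpha>\beta$, the function $u=e^{-\alpha\rho}$ lies in $L^p(\HH)$ and satisfies $|\gH u|=\alpha u$. It belongs to $D^{1,p}(\HH)$, being the limit of the compactly supported Lipschitz functions $(u-\delta)_+$ as $\delta\downarrow0$. If $\beta^p$ is replaced by some $\lambda>\beta^p$, any such $u$ with $\alpha^p<\lambda$ makes the left side of \eqref{eq:PS} negative.

\smallskip
\emph{Sharpness of $S(N,p)^p$.} We use the usual concentration argument. Take $w\in C_c^\infty(\RR)$ and, for small $\varepsilon>0$, set $u_\varepsilon(x)=w(x/\varepsilon)$ in the ball model. The conformal factor $2/(1-|x|^2)$ is $2+O(\varepsilon^2)$ on the support of $u_\varepsilon$. So, as $\varepsilon\to0$,
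\[
(2\varepsilon)^{p-N}\|\gH u_\varepsilon\|_{L^p(\HH)}^p\to\|\nabla w\|_{L^p(\RR)}^p,\qquad
(2\varepsilon)^{p-N}\|u_\varepsilon\|_{L^{p^*}(\HH)}^p\to\|w\|_{L^{p^*}(\RR)}^p .
\]
Suppose that \eqref{eq:PS} holds with a constant $A$ in place of $S(N,p)^p$. Discarding the negative term on its left side and letting $\varepsilon\to0$, we get $\|\nabla w\|_{L^p}^p\geq A\|w\|_{L^{p^*}}^p$ for every $w$. Hence $A\leq S(N,p)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
We have $a-1=\min\{p-2,1\}\geq0$, so $W=\coth^{a-1}\rho-1$ is a nonnegative and nonincreasing function of $\rho$. For such a weight, the Hardy--Littlewood rearrangement inequality \cite[Chapter 2, Theorem 2.2]{BS88} reads
\[
\int_{\HH}W|u|^p\dV\leq\int_{\HH}W(u^\sharp)^p\dV .
\]
Combining this with \eqref{eq:all} and $\cosh\rho\geq1$ finishes the proof.
\end{proof}

\end{document}
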